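# A finite no-small-triangles test for lattice surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie and Weiss proved that a flat surface is a lattice surface if the areas of all its triangles are bounded below. We show that it suffices to check finitely many triangles. If the systole is at least α and every triangle of diameter at most α^(−κ) has area at least α, then the surface is a lattice surface; here κ depends only on the topology. We also show that every non-lattice surface has, for all large L, a triangle of diameter at most L and area O(1/L), and that this rate is optimal. Along the way we prove that the parabolic directions of a non-lattice surface form a polynomially small fraction of its cylinder directions.

## 1. Introduction

Throughout, $M$ is a compact connected translation surface of genus $g$ and area one. It carries a finite nonempty set $\Sigma$ containing all cone points. Put $N=4g-4+2|\Sigma|$, the number of triangles in a triangulation with vertex set $\Sigma$. The Veech group $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ consists of the derivatives of affine automorphisms preserving $\Sigma$. We call $M$ a *lattice surface* if $\Gamma$ is a lattice.

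A *triangle* in $M$ is a Euclidean triangle whose sides are saddle connections and whose interior is embedded in $M\setminus\Sigma$. Its *diameter* is the length of its longest side. Let $\mathrm{sys}(M)$ be the length of a shortest saddle connection, and set
$$a_M(L)=\inf\{\operatorname{area}\Delta:\ \Delta\text{ is a triangle in }M,\ \operatorname{diam}\Delta\le L\}.$$
Only finitely many triangles enter this infimum. A direction is *periodic* if its cylinders fill $M$. It is *parabolic* if, in addition, their moduli (height divided by circumference) are commensurable.

### Previous results

Vorobets [Vo1] showed that a lattice surface has no small triangles, that is, $\inf_L a_M(L)>0$. Smillie and Weiss [SW] proved the converse, and showed that a given lower bound on the areas allows only finitely many affine classes. Wu [Wu] used their method to list the simplest lattice surfaces. Forester, Tang and Tao [FTT] showed that on a non-lattice surface the areas of virtual triangles are dense in an interval $[0,a)$.

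Smillie and Weiss also asked whether $M$ must be a lattice surface if *every* cylinder direction is parabolic. Lanneau, Nguyen and Wright [LNW] proved this in rank one orbit closures. Gottlieb Fenves [GF] recently proved it in general.

Both criteria impose infinitely many conditions. These results give no rate of decay for $a_M(L)$ and no bound on how many directions of a non-lattice surface can be parabolic.

### New results

**Theorem A (finite test).** *For each $N$ there is $\kappa=\kappa(N)$ with the following property. If $0<\alpha\le 1/2$ and*
$$\mathrm{sys}(M)\ge\alpha,\qquad a_M(\alpha^{-\kappa})\ge\alpha,$$
*then $M$ is a lattice surface. Equivalently, every non-lattice surface satisfies*
$$a_M(L)<L^{-1/\kappa}\qquad\text{for all }L\ge\max\{2,1/\mathrm{sys}(M)\}^{\kappa}.$$

The conclusion is that $M$ itself is a lattice surface, and not merely close to one. A surface with no small triangles passes the test for all small $\alpha$, so Theorem A contains the Smillie–Weiss criterion.

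If the constant may depend on the surface, we obtain the best possible exponent.

**Theorem B (optimal rate).** *If $M$ is not a lattice surface, there is $c_M$ such that $a_M(L)\le c_M/L$ for all large $L$. Hence*
$$M\text{ is a lattice surface}\iff\limsup_{L\to\infty}L\,a_M(L)=\infty .$$
*In every genus there is a non-lattice surface with $\liminf L\,a_M(L)>0$.*

Let $P_M(R)$ be the number of parabolic directions containing a cylinder of circumference at most $R$.

**Theorem C (parabolic directions are rare).** *For each $N$ there is $\delta=\delta(N)>0$ such that every non-lattice surface satisfies $P_M(R)=O_M(R^{2-\delta})$.*

By Masur [Ma], the number of all directions containing such a cylinder is at least a constant times $R^2$ for large $R$. So "every cylinder direction" in [GF] can be weakened to "a positive proportion of cylinder directions, along some sequence $R\to\infty$". A proportion $R^{-\delta/2}$ is already enough.

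All three theorems also hold for half-translation surfaces (§7).

Theorems A and C use one deep external result, Solan's gap theorem for critical exponents [So], which is stated in §5. The constants $\kappa$ and $\delta$ depend on Solan's constant, and we do not compute them. Theorem B uses neither [So] nor the classification of orbit closures. Its proof includes an elementary proof of the theorem of [GF].

## 2. Preliminaries

The letter $C$ denotes positive constants that depend only on $N$ and may change from line to line. We use the same symbol for an oriented saddle connection and its holonomy vector, and write $u\wedge v=\det(u,v)$. Cylinders are maximal, with interiors disjoint from $\Sigma$. On $\mathbb R^r$ we use the maximum norm, while lengths of holonomy vectors are Euclidean.

Let $Q\subset\mathbb R^2$ be compact and convex with nonempty interior. A *flat map* is a continuous map $\phi:Q\to M$ that restricts to a local translation from the interior of $Q$ into $M\setminus\Sigma$. Two local translations of a connected open set that agree at one point agree everywhere. Therefore:

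**(O)** If $\phi(x_0+u)=\phi(x_0)$ for interior points $x_0,x_0+u$, then $\phi(x+u)=\phi(x)$ for all $x\in Q\cap(Q-u)$.

We use the following standard facts.

**(F1)** A direction contains at most $N/2$ saddle connections and at most $N/2$ cylinders, since the total cone angle is $\pi N$.

**(F2)** $\mathrm{sys}(M)\le2$. Otherwise a cone of radius one about a point of $\Sigma$ would embed, and it has area at least $\pi$.

**(F3)** $M$ has a triangulation by saddle connections of length at most $2\max\{2,1/\mathrm{sys}(M)\}$.

Indeed, Delaunay triangles [MS] are inscribed in flatly mapped discs. Suppose such a disc has radius $\rho>2$. The concentric unit disc is not embedded, so (O) applies with $0<|u|<2$. The chords parallel to $u$ of length greater than $2$ then lie in a cylinder of height at least $\rho$. Hence $\rho\le1/\mathrm{sys}(M)$.

**(F4)** $M$ has a cylinder of circumference at most a constant $c_N$ [Vo2].

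**(F5)** A parabolic direction is fixed by a nontrivial unipotent element of $\Gamma$. On a lattice surface every saddle connection direction is parabolic [Ve].

**(F6)** Let $\widehat M\to M$ be a finite translation cover branched only over $\Sigma$, with the full preimage of $\Sigma$ marked. Then the two Veech groups are commensurable [GJ].

**Lemma 1.** *If a flat map $\phi$ of a Euclidean triangle sends its vertices to $\Sigma$, then it maps some subtriangle onto a triangle in $M$.*

*Proof.* The set $\phi^{-1}(\Sigma)$ is finite. Take a nondegenerate triangle $\Delta$ of least area with vertices in this set. Only its vertices map to $\Sigma$.

Suppose $\phi$ is not injective on the interior of $\Delta$, so that (O) holds for some $u\ne0$. In barycentric coordinates $u=(u_1,u_2,u_3)$, with $\sum u_i=0$ and $|u_i|<1$. After renumbering and possibly replacing $u$ by $-u$, we have $u_1<0\le u_2,u_3$. If $p$ is the first vertex, then $p+u$ lies in $\Delta$ and is not a vertex. But $\phi(p+u)=\phi(p)\in\Sigma$, a contradiction. ∎

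## 3. Non-parabolic directions produce small triangles

Call a direction *$B$-periodic* if it is periodic and the lengths of its saddle connections, and the heights and circumferences of its cylinders, all lie in $[1/B,B]$. The first two lemmas are finite-scale versions of arguments of Vorobets [Vo1].

**Lemma 2.** *Let $e$ be a saddle connection of length $\ell$. Choose one of its sides and let $\varepsilon>0$. Then either $e$ borders a cylinder of height at least $\varepsilon$ on that side, or $M$ has a triangle of area at most $\ell\varepsilon/2$ and diameter at most $2\ell+4/\varepsilon+\varepsilon$.*

*Proof.* Develop $e$ as $[0,\ell]\times\{0\}$ with the chosen side above it, and put $X=\ell+2/\varepsilon$. Grow a flatly mapped rectangle from $e$, first upward to height $\varepsilon$ and then to the right and left, aiming at $Q=[-X,X]\times[0,\varepsilon]$. The only obstruction is a point of positive height that maps to $\Sigma$. If such a point occurs, apply Lemma 1 to the triangle that it spans with $e$.

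Otherwise we obtain a flat map $\phi:Q\to M$. Since $X\varepsilon>1$, it is not injective on $(0,X)\times(0,\varepsilon)$. So (O) holds on $Q$ for a nonzero $u=(a,b)$ with $|a|<X$ and $0\le b<\varepsilon$. Then $\phi(u)=\phi(0)\in\Sigma$, which forces $b=0$. Hence all horizontal leaves at heights in $(0,\varepsilon)$ are closed. ∎

**Lemma 3.** *Let $0<\alpha\le1/2$, $R\ge1$ and $L\ge6\alpha^{-N}R$. Suppose $\mathrm{sys}(M)\ge\alpha$ and $a_M(L)\ge\alpha$. Then the direction of any saddle connection $e$ with $|e|\le R$ is $\alpha^{-N}R$-periodic. Moreover $|e\wedge f|\ge\alpha^N$ for every saddle connection $f$ not parallel to $e$.*

*Proof.* Consider a saddle connection of length $\ell$ with $6\ell/\alpha\le L$, and apply Lemma 2 with $\varepsilon=\alpha/\ell$. The triangle in that lemma would have area at most $\alpha/2$ and diameter at most $6\ell/\alpha$, which is impossible. So on both sides there is a cylinder of height at least $\alpha/\ell$, and hence of circumference at most $\ell/\alpha$.

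Start with $e$ and repeat this for the boundary saddle connections of the cylinders found. By (F1), no new cylinder appears after $N/2$ rounds. Since $N/2+1\le N$, the bound on $L$ permits all these rounds and one more. The union of the closed cylinders found is open and closed in $M\setminus\Sigma$, so they fill $M$.

Their circumferences lie in $[\alpha,\alpha^{-N}|e|]$ and their heights lie in $[\alpha^N/|e|,1/\alpha]$. This gives the first claim. The second follows because $f$ crosses one of the cylinders. ∎

The next lemma is the main geometric step. It shows that a multitwist which is almost affine, but not exactly affine, creates a small triangle.

**Lemma 4.** *Suppose the horizontal direction is periodic, with cylinders $Z_1,\dots,Z_r$ of moduli $m_1,\dots,m_r$. For each $i$ let $e_i$ be a saddle connection that crosses $Z_i$ once and has interior in $Z_i$. Suppose the direction of every $e_i$ is $B$-periodic. Then there is a finite set $\mathcal F$ of linear forms on $\mathbb R^r$ with the following properties.*

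1. *The common kernel of $\mathcal F$ is $\mathbb R(1,\dots,1)$.*
2. *$|F(s)|\le B^2|s|$ for all $F\in\mathcal F$.*
3. *Let $t\in\mathbb R$, $n\in\mathbb Z^r$ and $s_i=t-n_i/m_i$. If $|s|\le 1/(30B^4)$ and $F(s)\ne0$ for some $F\in\mathcal F$, then $M$ has a triangle of area $|F(s)|$ and diameter at most $3B(1+|t|)$.*

*Proof.* Write $U_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}$. For $s\in\mathbb R^r$, let $M_s$ be obtained from $M$ by applying $U_{s_i}$ to $Z_i$ for each $i$.

For a non-horizontal saddle connection $e$, let $y_i(e)$ be its total vertical displacement inside $Z_i$. Put
$$y(e)=\sum_i y_i(e),\qquad \bar s(e)=\sum_i s_i\,\frac{y_i(e)}{y(e)}.$$
Thus $\bar s(e)$ is a weighted average of the $s_i$, with positive weights exactly on the cylinders that $e$ crosses. On $M_s$ the class of $e$ has holonomy $e_s=e+(y(e)\bar s(e),0)$. Horizontal saddle connections are unchanged. In all cases $|e_s-e|\le|s||e|$. If $e$ and $f$ are parallel and non-horizontal, then
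$$e_s\wedge f_s=y(e)y(f)\bigl(\bar s(e)-\bar s(f)\bigr).\tag{1}$$

Let $Y$ be a cylinder parallel to some $e_i$, and orient its boundary so that $Y$ lies on the left. For each pair $e,f$ of consecutive saddle connections on a boundary component, put $F(s)=\frac12e_s\wedge f_s$. Let $\mathcal F$ be the set of all these functions. By (1) they are linear, vanish on constant vectors, and satisfy property 2.

*Property 1.* Suppose all the forms vanish at $s$, and choose $i$ with $s_i$ maximal. By (1), $\bar s$ is constant along each boundary component of each cylinder parallel to $e_i$. The two components, oriented alike, are homologous. They therefore have the same holonomy on $M_s$, and the two constants agree.

Since $M\setminus\Sigma$ is connected, $\bar s(e)=\bar s(e_i)=s_i$ for every saddle connection $e$ parallel to $e_i$. Each $Z_j$ is crossed by such an $e$: follow a separatrix entering $Z_j$ from its lower boundary. An average equal to the maximum involves only maximal terms, so $s_j=s_i$.

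*Property 3.* Replacing $(t,n)$ by $(-t,-n)$ if necessary, assume $F(s)>0$. Let $Y,e,f$ define $F$, and let $Y$ be parallel to $e_i$.

Cut each cylinder parallel to $e_i$ along a shortest crossing saddle connection, and triangulate the resulting parallelogram with vertices in $\Sigma$. This triangulates $M$ with edges of length at most $3B$ and triangles of area at least $1/(2B^2)$. For $0\le\xi\le1$, replace every edge vector $u$ by $u_{\xi s}$. The wedge product of two edges changes by at most $27B^2|s|<B^{-2}$, so no triangle degenerates.

Gluing the deformed triangles gives a path of marked translation surfaces. It has the same starting point and the same periods as the path $\xi\mapsto M_{\xi s}$. Periods are local coordinates, so the two paths coincide. Thus the deformed triangles triangulate $M_s$.

The triangles of $Y$ at the corner $O$ between $e$ and $f$ develop to a fan of angle $\pi$. Its outer vertices are $p_0=O+f,\ p_1,\dots,p_{k-1},\ p_k=O-e$. For $0<j<k$ the point $p_j$ lies on the opposite boundary of $Y$, so
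$$(p_0-p_k)\wedge(p_j-p_k)\ge2B^{-2}.$$
The deformation changes this quantity by at most $24B^2|s|$. Hence on $M_s$ these $p_j$ lie strictly to the left of the line from $p_k$ to $p_0$. The inequality $F(s)>0$ says that $O$ lies strictly to its right, and that the fan now has angle less than $\pi$.

The Euclidean triangle $Op_0p_k$ is therefore covered by the fan and contains no other vertex. By Lemma 1 it is a triangle in $M_s$. Its area is $F(s)$ and its diameter is at most $|e_s|+|f_s|\le3B$.

Finally, shearing $Z_i$ by $n_i/m_i$ performs $n_i$ full Dehn twists, so $M_s$ is isomorphic to $U_tM$. Apply $U_{-t}$ to the triangle just found. ∎

**Proposition 5.** *If some saddle connection direction of $M$ is not parabolic, then $a_M(L)=O_M(1/L)$ as $L\to\infty$.*

*Proof.* Suppose first that some saddle connection direction is not periodic. Then some saddle connection in that direction borders no cylinder on one of its sides. Lemma 2 with $\varepsilon=5/L$ gives the claim.

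Otherwise all saddle connection directions are periodic. Rotate so that the horizontal direction is periodic but not parabolic. Lemma 4 applies for some $B$. Put $m=(m_1,\dots,m_r)$ and
$$G_F(x)=F(x_1/m_1,\dots,x_r/m_r).$$
The common kernel of the forms $G_F$ is $\mathbb Rm$.

Let $W$ be the smallest rational subspace of $\mathbb R^r$ containing $m$. The moduli are not commensurable, so $\dim W\ge2$, and we can fix $F$ with $G_F|_W\ne0$. Let $W_0$ be the real span of the integer points of $W\cap\ker G_F$. It is a proper rational subspace of $W$, so $m\notin W_0$. Fix
$$0<\eta<\min\Bigl\{\operatorname{dist}(m,W_0),\ \frac{\min_i m_i}{30B^4}\Bigr\}.$$

Let $q$ be a large integer. Reduce $0,m,\dots,qm$ modulo $W\cap\mathbb Z^r$ into a fixed bounded fundamental domain in $W$. Cover that domain by a fixed number of sets of diameter less than $\eta$. One of these sets contains a fixed positive proportion of the points, and two of those points have $G_F$-values differing by $O_M(1/q)$. Subtracting them gives $1\le t\le q$ and $n\in W\cap\mathbb Z^r$ with
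$$|tm-n|<\eta,\qquad |G_F(tm-n)|=O_M(1/q).$$

Since $\operatorname{dist}(tm,W_0)>\eta$, we have $n\notin W_0$. Hence $G_F(tm-n)=-G_F(n)\ne0$. For $s_i=t-n_i/m_i$ this number equals $F(s)$. Lemma 4 gives a triangle of area $O_M(1/q)$ and diameter at most $3B(1+q)$. This holds for every large $q$, which proves the claim. ∎

**Proposition 6.** *There is $C_1=C_1(N)$ with the following property. Let $0<\alpha\le1/2$, $R\ge1$ and $H=(R/\alpha)^{C_1}$. Suppose $\mathrm{sys}(M)\ge\alpha$ and $a_M(H)\ge\alpha$. Then every direction containing a saddle connection of length at most $R$ is $H$-periodic and parabolic. Its moduli are proportional to positive integers not exceeding $H$.*

*Proof.* Put $B=2\alpha^{-2N}R$ and $q=\lceil30B^6\rceil$. Since $R/\alpha\ge2$, we can choose $C_1$ so that $H\ge3B^2(1+q^N)$.

Make the given direction horizontal. By Lemma 3 it is $\alpha^{-N}R$-periodic, so we can choose crossing saddle connections $e_i$ of length at most $2\alpha^{-N}R$. By Lemma 3 again, their directions are $B$-periodic. Thus Lemma 4 applies, and $B^{-2}\le m_i\le B^2$.

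Dirichlet's theorem gives an integer $1\le t\le q^r$ and $n\in\mathbb Z^r$ with $|tm_i-n_i|\le1/q$ for all $i$. For $s_i=t-n_i/m_i$ and every $F\in\mathcal F$ we get
$$|s|\le\frac1{30B^4},\qquad |F(s)|\le\frac1{30B^2}<\alpha .$$
Since $3B(1+t)\le H$ and $a_M(H)\ge\alpha$, property 3 forces $F(s)=0$ for all $F$. By property 1, all $s_i$ equal one number $s_0$. Hence $n_i=(t-s_0)m_i$ with $t-s_0>0$, and $n_i\le q^rB^2+1\le H$. ∎

## 4. Arithmetic of parabolic directions

Let $H\ge2$. Say that $M$ has *complexity at most $H$* if it has two distinct parabolic directions, each of which is $H$-periodic with moduli proportional to positive integers at most $H$. Every surface with two parabolic directions has finite complexity.

In Lemmas 7–9 we assume that $M$ has complexity at most $H$. The first of these is the Thurston–Veech construction [Th, Ve] with bounds. Total reality is due to Hubert and Lanneau [HL].

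**Lemma 7.** *There are a totally real field $K\subset\mathbb R$ of degree $d\le N$ and a nonzero $A\in\mathcal O_K$ such that*
$$D:=|\mathrm{Nm}_{K/\mathbb Q}(A)|\le H^C,$$
*and $u\wedge v\in A^{-1}\mathcal O_K$ for all relative periods $u,v$ of $M$.*

*Proof.* Let $J$ be the matrix of intersection numbers between the two families of core curves. Its entries are at most $H^2$, because a core curve has length at most $H$ and each crossing of a cylinder uses length at least $1/H$.

Pass to a linear image $M'$ of $M$ in which the two directions are horizontal and vertical. Ratios of moduli of parallel cylinders do not change. Let $h$ be the vector of heights of the horizontal cylinders and $w$ the vector of widths of the vertical ones. The circumferences are the entries of $Jw$ and $J^{\mathsf T}h$. Thus $h$ is proportional to $SJw$ and $w$ is proportional to $S'J^{\mathsf T}h$, where $S,S'$ are diagonal with positive integer entries at most $H$.

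So $h$ is a positive eigenvector of the nonnegative integer matrix $E=SJS'J^{\mathsf T}$. This matrix is irreducible because $M$ is connected. By Perron–Frobenius, the eigenvalue $\lambda$ of $h$ is simple. Since $E$ is similar to a symmetric matrix, $K=\mathbb Q(\lambda)$ is totally real. Its degree is at most $N$, and all conjugates of $\lambda$ have absolute value at most $H^C$.

The adjugate of $\lambda I-E$ has a nonzero column, which is proportional to $h$. Rescale the two axes so that $h$ equals this column up to sign and $w=S'J^{\mathsf T}h$. The entries of $h$ and $w$ are now in $\mathcal O_K$, with all conjugates bounded by $H^C$. The same is true of the area $A=h^{\mathsf T}Jw$ of $M'$.

The coordinates of any period of $M'$ are integer combinations of the entries of $w$ and $h$. Wedge products on $M$ are those on $M'$ divided by $A$. ∎

Let $V$ be the set of holonomy vectors, with both signs, of core curves of cylinders in parabolic directions. It is $\Gamma$-invariant. The first step of the next proof, total positivity of the cylinder areas, appears in [GF].

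**Lemma 8.** *Let $v\in V$, and let $u$ be the holonomy of a saddle connection or of a core curve. Then*
$$|\sigma(v\wedge u)|\le D\,|v\wedge u|$$
*for every embedding $\sigma:K\to\mathbb R$. If $v\wedge u\ne0$, then $|v\wedge u|\ge1/D$.*

*Proof.* Let the cylinders parallel to $v$ have areas $a_i$ and core vectors $\tau_iv$, where $\tau_i>0$ and $\tau_1=1$. Each $a_i$ is a wedge product of periods, so $a_i\in A^{-1}\mathcal O_K$. Each $\tau_i$ is a ratio of two wedge products, so $\tau_i\in K$.

The moduli $a_i/(\tau_i|v|)^2$ are commensurable. Hence $a_i=q_i\tau_i^2a_1$ with $q_i\in\mathbb Q_{>0}$. For fixed $\sigma$, the numbers $\sigma(a_i)$ therefore have the same sign. They sum to $1$, so they lie in $(0,1]$. Since $\prod_\sigma\sigma(a_i)\ge1/D$, we get
$$1/D\le\sigma(a_i)\le1\qquad\text{for all }i,\sigma .$$

Put $b_i=a_i/\tau_i$, which is $|v|$ times the height of the $i$th cylinder. Then $b_i^2=q_ia_ia_1$, so $|\sigma(b_i)|\le Db_i$. If the geodesic $u$ crosses the $i$th cylinder $k_i\ge0$ times, then $|v\wedge u|=\sum k_ib_i$. This gives the first claim.

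If $v\wedge u\neq0$, taking the norm gives $1/D\le D^{d-1}|v\wedge u|^d$, which is the second claim. ∎

**Lemma 9.** *For $T\ge2$, the pairs $(v,v')\in V^2$ with $0<v\wedge v'\le T$ form at most $(HT)^C$ orbits under $\Gamma$.*

*Proof.* Put $\rho=\sqrt{v\wedge v'}$, and let $\psi\in\mathrm{SL}_2(\mathbb R)$ send $v$ to $(\rho,0)$ and $v'$ to $(0,\rho)$. For any saddle connection $u$,
$$\psi u=\rho^{-1}(u\wedge v',\ v\wedge u).\tag{2}$$
By Lemma 8, $\mathrm{sys}(\psi M)\ge1/(D\sqrt T)$. By (F3), $\psi M$ has a triangulation with edges $\psi u$ of length at most $4D\sqrt T$.

Record its combinatorial type, the number $v\wedge v'$, and the numbers $u\wedge v'$ and $v\wedge u$ for each edge. By (2) these $3N+1$ numbers have absolute value at most $4DT$. They lie in $A^{-1}\mathcal O_K$, and by Lemma 8 all their conjugates are bounded by $X=4D^2T$.

Two distinct elements of $A^{-1}\mathcal O_K$ differ by at least $D^{-1/d}$ in some embedding. So each recorded number has at most $(2XD^{1/d}+1)^d$ possible values. The number of combinatorial types is bounded in terms of $N$. Hence there are at most $(HT)^C$ possible records.

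By (2), the record determines $\rho$ and the surface $\psi M$. If two pairs have the same record, with matrices $\psi_1$ and $\psi_2$, then $\psi_2^{-1}\psi_1$ belongs to $\Gamma$ and carries the first pair to the second. ∎

We can now recover the theorem of [GF] without using orbit closures.

**Corollary 10.** *If every cylinder direction of $M$ is parabolic, then $M$ is a lattice surface.*

*Proof.* Let $V_0\subset V$ consist of the vectors that are shortest in their direction. It is nonempty by (F4). Given $v\in V_0$, apply an element of $\mathrm{SL}_2(\mathbb R)$ that gives $v$ length $2c_N$. The cylinder supplied by (F4) is then not parallel to $v$. So there is $v'\in V$ with $0<v\wedge v'\le2c_N^2$. In particular $M$ has finite complexity, and by Lemma 9 the set $V_0/\Gamma$ is finite.

By (F4), the sets $\{\psi:|\psi v|\le c_N\}$ with $v\in V_0$ cover $\mathrm{SL}_2(\mathbb R)$. Each corresponds to a horoball, and by (F5) each has finite Haar measure modulo the stabilizer of $v$ in $\Gamma$. Finitely many of these quotients cover $\mathrm{SL}_2(\mathbb R)/\Gamma$. ∎

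**Proof of Theorem B.** If $M$ is not a lattice surface, Corollary 10 gives a non-parabolic cylinder direction, and Proposition 5 gives $a_M(L)=O_M(1/L)$. If $M$ is a lattice surface, then $a_M$ is bounded below [Vo1]. The examples are given in §7. ∎

## 5. Counting parabolic directions

The critical exponent of $\Gamma$ is the abscissa of convergence in $\beta$ of $\sum_{\gamma\in\Gamma}e^{-\beta\operatorname{dist}(i,\gamma i)}$, where $\operatorname{dist}$ is the distance in the hyperbolic plane $\mathbb H$.

**Theorem (Solan [So, Theorem 1.2]).** *For each genus $g$ there is $\varepsilon_g>0$ such that the Veech group of a translation surface of genus $g$ is either a lattice or has critical exponent at most $1-\varepsilon_g$.*

To allow marked points, take the cover of $M\setminus\Sigma$ defined by the intersection of the kernels of all homomorphisms $\pi_1(M\setminus\Sigma)\to S_3$. Its degree is bounded in terms of $N$. Since $g\ge1$, any given peripheral loop can be sent to a nontrivial commutator, so all preimages of $\Sigma$ are true cone points. Solan's theorem and (F6) now give $\beta=\beta(N)\in(1/2,1)$ such that
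$$\sum_{\gamma\in\Gamma}e^{-\beta\operatorname{dist}(i,\gamma i)}<\infty\qquad\text{for every non-lattice }M.\tag{3}$$

We need an orbit count whose constant does not depend on $\Gamma$. The argument uses a positive invariant function, in the manner of Sullivan [Su]. Put
$$\mu(z)=\#\{\gamma\in\Gamma:\operatorname{dist}(z,\gamma z)\le2\}.$$

**Lemma 11.** *If (3) holds, then for all $z,w\in\mathbb H$ and $r\ge0$,*
$$\#\{\gamma\in\Gamma:\operatorname{dist}(z,\gamma w)\le r\}\le C\sqrt{\mu(z)\mu(w)}\;e^{\beta r}.$$

*Proof.* Let $p$ be at distance $b$ from $z$. Let $y$ have polar coordinates $(t,\theta)$ about $z$, with $\theta\in[-\pi,\pi]$ measured from $p$. The law of cosines reads
$$\cosh\operatorname{dist}(y,p)=\cos^2(\theta/2)\cosh(t-b)+\sin^2(\theta/2)\cosh(t+b).$$
Hence $e^{\operatorname{dist}(y,p)}\ge C^{-1}e^{b}(e^{-t}+\theta^2e^t)$. Since $\beta>1/2$,
$$\int_{-\pi}^{\pi}(e^{-t}+\theta^2e^t)^{-\beta}\,d\theta\le Ce^{(\beta-1)t}.$$
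Integrating against $\sinh t\,dt$ gives
$$\int_{B(z,r)}e^{-\beta\operatorname{dist}(y,p)}\,dy\le Ce^{\beta r}e^{-\beta\operatorname{dist}(z,p)}.$$

The function $f(y)=\sum_\gamma e^{-\beta\operatorname{dist}(y,\gamma i)}$ is finite, positive and $\Gamma$-invariant. Summing the last inequality over $p=\gamma i$ gives $\int_{B(z,r)}f\le Ce^{\beta r}f(z)$.

Let $n$ be the number to be estimated. The unit balls about the $n$ points $\gamma w$ lie in $B(z,r+1)$ and cover each point at most $\mu(w)$ times. On these balls $f\ge e^{-1}f(w)$. Therefore
$$n\,f(w)\le C\mu(w)e^{\beta r}f(z).$$
The number $n$ is symmetric in $z$ and $w$. Multiplying this inequality by the one with $z$ and $w$ exchanged proves the lemma. ∎

Theorem C is trivial for a surface with at most one parabolic direction. For all other surfaces it follows from the next statement, whose polynomial dependence on $H$ is needed for Theorem A.

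**Theorem 12.** *There is $\delta=\delta(N)\in(0,1)$ such that every non-lattice surface of complexity at most $H$ satisfies*
$$P_M(R)\le H^CR^{2-\delta}\qquad(R\ge1).$$

*Proof.* We use the identity $\operatorname{dist}(i,\psi i)=2\log\|\psi\|$ for $\psi\in\mathrm{SL}_2(\mathbb R)$.

*Step 1: bounding $\mu$.* Suppose $\psi^{-1}V$ contains two independent vectors of length at most $X$, where $X\ge1$. An element $\gamma$ counted by $\mu(\psi i)$ has $\|\psi^{-1}\gamma\psi\|\le3$. It is determined by the images of those two vectors under $\psi^{-1}\gamma\psi$, which are vectors of $\psi^{-1}V$ of length at most $3X$.

Each line contains at most $N$ such vectors, by (F1). Distinct lines containing them make an angle of at least $1/(9DX^2)$, by Lemma 8. Thus
$$\mu(\psi i)\le(CDX^2)^2.\tag{4}$$
In particular $\mu(i)\le H^C$.

*Step 2: counting pairs.* Fix $T\ge2$ and $(v,v')\in V^2$ with $0<\rho^2=v\wedge v'\le T$. By Lemma 8, $\rho^2\ge1/D$. Let $\psi$ have columns $v/\rho$ and $v'/\rho$. Then (4) applies with $X=\sqrt T$.

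If $\gamma v$ and $\gamma v'$ have length at most $R$, then $\|\gamma\psi\|^2\le2DR^2$. By Lemma 11 with $z=i$ and $w=\psi i$, there are at most $(HT)^CR^{2\beta}$ such $\gamma$. Summing over the orbits in Lemma 9 gives a constant $C_2=C_2(N)$ with
$$\#\{(v,v')\in V^2:\ |v|,|v'|\le R,\ 0<v\wedge v'\le T\}\le(HT)^{C_2}R^{2\beta}.\tag{5}$$

*Step 3: counting directions.* Put $\delta=(2-2\beta)/(C_2+1)$ and $n=P_M(R)$. We may assume $n>R^{2-\delta}$, so $n\ge2$. Choose $v_1,\dots,v_n\in V$ of length at most $R$ with strictly increasing arguments in $[0,\pi)$, and set $v_{n+1}=-v_1$.

At least $n/2$ of the consecutive angles are at most $2\pi/n$. For these,
$$0<v_j\wedge v_{j+1}\le2\pi R^2/n\le2\pi R^\delta .$$
Applying (5) with $T=2\pi R^\delta$ gives
$$n/2\le(2\pi H)^{C_2}R^{2\beta+C_2\delta}=(2\pi H)^{C_2}R^{2-\delta}.\qquad∎$$

## 6. Proof of Theorem A

Suppose $M$ is not a lattice surface, $\mathrm{sys}(M)\ge\alpha$, and $a_M(\alpha^{-\kappa})\ge\alpha$. We derive a contradiction once $\kappa$ is large in terms of $N$. None of the constants below depends on $\kappa$.

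By (F3), $M$ has two non-parallel saddle connections of length at most $2/\alpha\le\alpha^{-2}$. If $\kappa\ge3C_1$, Proposition 6 shows that $M$ has complexity at most $\alpha^{-3C_1}$.

Now let $R\ge2$ satisfy
$$(R/\alpha)^{C_1}\le\alpha^{-\kappa}.\tag{6}$$
Let $n$ be the number of directions containing a saddle connection of length at most $R$. By Proposition 6 all these directions are parabolic. By Lemma 3 their cylinders have circumference at most $\alpha^{-N}R$. Theorem 12 therefore gives
$$n\le P_M(\alpha^{-N}R)\le\alpha^{-C}R^{2-\delta}.\tag{7}$$

For a lower bound, let $\ell_1\le\dots\le\ell_n$ be the lengths of the shortest saddle connections in these directions. By Lemma 3, the first $k$ directions make pairwise angles of at least $\alpha^N/\ell_k^2$. Thus
$$\ell_k\ge\sqrt{k\alpha^N/\pi}.$$
For $k=1$ this holds because $\ell_1\ge\alpha$ and $N\ge2$.

Given any direction $\theta$, rotate it to the horizontal, apply $\operatorname{diag}(2/R,R/2)$, and use (F2). We find a saddle connection on $M$ of length at most $R$ whose component perpendicular to $\theta$ is at most $4/R$. So for some $k$, the direction $\theta$ is within angle $2\pi/(R\ell_k)$ of the $k$th direction. These intervals cover the circle of directions, which has length $\pi$. Hence
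$$\pi\le\sum_{k=1}^n\frac{4\pi}{R\ell_k}\le\frac{8\pi}{R}\sqrt{\frac{\pi n}{\alpha^N}},\qquad\text{so}\qquad n\ge\frac{\alpha^NR^2}{64\pi}.\tag{8}$$

Together, (7) and (8) give $R^\delta\le\alpha^{-C_3}$ for some $C_3=C_3(N)$. This fails for $R=\alpha^{-(C_3+1)/\delta}$. That value of $R$ satisfies (6) when
$$\kappa=C_1\Bigl(3+\frac{C_3+1}{\delta}\Bigr),$$
which is the desired contradiction. The second formulation of the theorem follows by taking $\alpha=L^{-1/\kappa}$. ∎

## 7. Sharpness and half-translation surfaces

**The rate in Theorem B is optimal.** Let $x=(\sqrt5-1)/2$, and take $M=\mathbb R^2/\mathbb Z^2$ with $\Sigma=\{(0,0),(x,0)\}$. The vertical cylinders have incommensurable moduli $x$ and $1-x$. By (F5), $M$ is not a lattice surface.

In any triangle, two vertices lie over the same point of $\Sigma$. So two of its sides have the form $(p,q)$ and $(p'+kx,q')$, with $p,q,p',q'\in\mathbb Z$ and $k\in\{0,\pm1\}$. Twice its area is $|pq'-qp'-kqx|$. If $kq=0$, this is at least $1$. Otherwise it is at least $c/|q|$ for an absolute constant $c\in(0,1)$, because $x$ is badly approximable. Thus $a_M(L)\ge c/(2L)$ for $L\ge1$.

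For $g\ge2$, take a cyclic cover of degree $g$ totally branched over the two points, rescaled to area one. It has genus $g$ and no removable singularities. By (F6) it is not a lattice surface, and the same computation gives $\liminf L\,a_M(L)>0$. This completes the proof of Theorem B.

**A polynomial scale is necessary in Theorem A.** The same examples show that $\alpha^{-\kappa}$ cannot be replaced by any function that is $o(1/\alpha)$.

**The systole hypothesis is necessary.** Take a horizontally periodic non-lattice surface and apply $\operatorname{diag}(e^{-t},e^t)$. For any given $L$ and all large $t$, every horizontal cylinder has height greater than $L$. The surface then has no triangles of diameter at most $L$.

**Half-translation surfaces.** Pass to the orientation double cover and mark the full preimage of $\Sigma$. This preserves the lattice property and the systole, and each cylinder lifts to two isometric copies.

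Triangles lift to triangles, and they also project to triangles. Indeed, a self-overlap by a translation is excluded as in Lemma 1. A self-overlap by a map $z\mapsto c-z$ would have its fixed point in the interior, contradicting local injectivity.

Rescaling the cover to area one divides lengths by $\sqrt2$ and areas by $2$. Theorems B and C follow at once. Theorem A follows, with a larger $\kappa$, by applying it to the cover with $\alpha^2$ in place of $\alpha$.

## References

[FTT] M. Forester, R. Tang, J. Tao, *Veech surfaces and simple closed curves*, Israel J. Math. 223 (2018), 323–342.

[GF] I. Gottlieb Fenves, *Completely parabolic surfaces are Veech*, arXiv:2610.20566.

[GJ] E. Gutkin, C. Judge, *Affine mappings of translation surfaces: geometry and arithmetic*, Duke Math. J. 103 (2000), 191–213.

[HL] P. Hubert, E. Lanneau, *Veech groups without parabolic elements*, Duke Math. J. 133 (2006), 335–346.

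[LNW] E. Lanneau, D.-M. Nguyen, A. Wright, *Finiteness of Teichmüller curves in non-arithmetic rank 1 orbit closures*, Amer. J. Math. 139 (2017), 1449–1463.

[Ma] H. Masur, *Lower bounds for the number of saddle connections and closed trajectories of a quadratic differential*, in Holomorphic Functions and Moduli I, Springer, 1988, 215–228.

[MS] H. Masur, J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991), 455–543.

[So] O. N. Solan, *Orbits in Teichmüller dynamics admits a critical exponent gap*, arXiv:2411.09144.

[Su] D. Sullivan, *Related aspects of positivity in Riemannian geometry*, J. Differential Geom. 25 (1987), 327–351.

[SW] J. Smillie, B. Weiss, *Characterizations of lattice surfaces*, Invent. Math. 180 (2010), 535–557.

[Th] W. Thurston, *On the geometry and dynamics of diffeomorphisms of surfaces*, Bull. Amer. Math. Soc. 19 (1988), 417–431.

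[Ve] W. A. Veech, *Teichmüller curves in moduli space, Eisenstein series and an application to triangular billiards*, Invent. Math. 97 (1989), 553–583.

[Vo1] Ya. B. Vorobets, *Planar structures and billiards in rational polygons: the Veech alternative*, Russian Math. Surveys 51 (1996), 779–817.

[Vo2] Ya. B. Vorobets, *Periodic geodesics on generic translation surfaces*, in Algebraic and Topological Dynamics, Contemp. Math. 385 (2005), 205–258.

[Wu] C. Wu, *Lattice surfaces and smallest triangles*, arXiv:1512.00908.
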